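\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cly}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\qHyp}{q\text{Hyp}}
\newcommand{\qGeom}{q\text{Geom}}
\newcommand{\pint}{\mathbb N}
\newcommand{\prob}{\mathbb P}
\newcommand{\expe}{\mathbb E}

\begin{document}
\title{The $q$-Robinson-Schensted-Knuth algorithm as a classical toggle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pei proved three theorems on the $q$RSK algorithm of Matveev and Petrov: its symmetry under transposition, a law of large numbers for the stationary $q$-polymer, and a product formula for the output when the input is a $q$-geometric array of any Young diagram shape.
We give short proofs of all three.
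They rest on the observation that a step of $q$RSK is a step of the classical RSK in which the minimum and the maximum of two numbers are replaced by a random pair with the same sum.
Once these pairs are recorded, the step becomes a weight-preserving bijection.
The only summation formula needed for the product formula is the $q$-Vandermonde identity, which already normalises the algorithm.
\end{abstract}

\section{Introduction and main results}\label{s:intro}

The RSK algorithm \cite{knuth70} is a bijection between nonnegative integer matrices and pairs of semistandard tableaux of a common shape.
In Fomin's approach \cite{fomin95} it is generated by one local rule, which builds a partition $\lambda$ from three partitions $\kappa,\mu,\nu$ and a matrix entry $w$:
\begin{align}
  \lambda_1=\bar z_1+w,\qquad \lambda_{k+1}=\bar z_{k+1}+z_k-\kappa_k\quad(k\ge1), \label{eq:toggle}
\end{align}
where $z_k=\mu_k\wedge\nu_k$ and $\bar z_k=\mu_k\vee\nu_k$.
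Thus $\kappa_k$ is reflected, or \emph{toggled}, in the interval $[\bar z_{k+1},z_k]$.

Toggles can be applied to an array whose shape is any Young diagram \cite{pak01,hopkins14}.
Their geometric lifting gives exact distributions for the log-gamma polymer \cite{osz14,nz17}.
A recent survey of the toggle rule and its deformations is \cite{petrov26}.

Randomised insertion algorithms attached to the $q$-Whittaker functions were found for words in \cite{op13,bp16}, and for matrices by Matveev and Petrov \cite{mp17}.
We are concerned with the row insertion of \cite{mp17}, called $q$RSK and recalled in Definition \ref{d:qrsk}.
The three theorems below are Theorems 1--3 of Pei \cite{pei17}.
Our contribution is their proofs.

\begin{thm}\label{t:sym}
  For a nonnegative integer matrix $A$, write $\phi_A(P,Q)$ for the probability that $q$RSK sends $A$ to $(P,Q)$.
  If $A'$ denotes the transposed matrix, then
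  \[ \phi_A(P,Q)=\phi_{A'}(Q,P). \]
\end{thm}

The first parts of the partitions in $q$RSK evolve autonomously.
They define the $q$-polymer, whose stationary version has two parameters $\alpha,\beta\in(0,1)$; see Section \ref{s:polymer}.

\begin{thm}\label{t:lln}
  Put $E_q(x)=(x;q)_\infty^{-1}$ and $\gamma(x)=x(\log E_q)'(x)$.
  The partition function of the stationary $q$-polymer has mean $\expe Z(\ell,j)=\ell\gamma(\alpha)+j\gamma(\beta)$, and for $x,y\ge0$,
  \[ \lim_{N\to\infty}\frac{Z(\lfloor Nx\rfloor,\lfloor Ny\rfloor)}{N}=x\gamma(\alpha)+y\gamma(\beta)\qquad\text{almost surely.} \]
\end{thm}

Pei's $q$-local moves, recalled in Section \ref{s:moves}, extend $q$RSK to a random map $T_\Lambda$ on arrays indexed by a Young diagram $\Lambda$.
Let $D_\Lambda$ be the set of $t\in\pint^\Lambda$ that increase weakly along rows and columns.
We put $t_{ij}=0$ when $i\le0$ or $j\le0$, and write $t[i,j]=(t_{ij},t_{i-1,j-1},\dots)$ for the diagonal ending at $(i,j)$.
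For $t\in D_\Lambda$ define
\begin{gather}
  M_\Lambda(t)=\prod_{(i,j)\in\Lambda}\frac{(t_{ij}-t_{i-1,j-1})_q}{(t_{ij}-t_{i-1,j})_q\,(t_{ij}-t_{i,j-1})_q}, \label{eq:M}\\
  r_j=\big|t[\Lambda'_j,j]\big|-\big|t[\Lambda'_j,j-1]\big|,\qquad
  \hat r_i=\big|t[i,\Lambda_i]\big|-\big|t[i-1,\Lambda_i]\big|. \notag
\end{gather}

\begin{thm}\label{t:push}
  Let $A=(w_{ij})_{(i,j)\in\Lambda}$ have independent entries $w_{ij}\sim\qGeom(\hat\alpha_i\alpha_j)$, where $\hat\alpha_i\alpha_j\in(0,1)$.
  Then $T_\Lambda A\in D_\Lambda$, and for every $t\in D_\Lambda$,
  \begin{align}
    \prob(T_\Lambda A=t)=M_\Lambda(t)\prod_j\alpha_j^{r_j}\prod_i\hat\alpha_i^{\hat r_i}\prod_{(i,j)\in\Lambda}(\hat\alpha_i\alpha_j;q)_\infty. \label{eq:push}
  \end{align}
\end{thm}

In \eqref{eq:M} the factors that involve a padding zero cancel down to $(t_{11})_q^{-1}$.
This gives the form in which the formula is printed in \cite{pei17}.

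Our starting point is that $q$RSK obeys the \emph{undeformed} rule \eqref{eq:toggle}, with independent random $z_k\le\mu_k\wedge\nu_k$ and with $\bar z_k=\mu_k+\nu_k-z_k$.
The law of $z_k$ does not distinguish $\mu$ from $\nu$, and this gives Theorem \ref{t:sym}.
In the weight of a step, $\kappa$ enters only through the distances from each $\kappa_k$ to the two ends of $[\bar z_{k+1},z_k]$.
A reflection exchanges these distances, and this gives Theorem \ref{t:push}.
A similar exchange in the first row gives Theorem \ref{t:lln}.

The gain is largest for Theorem \ref{t:push}.
Its one-step identity, our Lemma \ref{l:reflect}, is known: it underlies both \cite[Section 6.2]{mp17} and \cite[Section 4.1]{pei17}.
Pei proves it by rewriting a multiple sum and evaluating it layer by layer, each layer depending on the variables of the outer ones, and he distinguishes cases according to the position of the new cell.
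His summation indices are, in our notation, the numbers $z_k-\lambda_{k+1}$.
We take the $z_k$ as the random variables of the algorithm from the outset.
The two sides of the identity then agree term by term, with no nested summation and no separate boundary cases.
We have not seen this argument elsewhere.

For the other two theorems we shorten known routes.
That a symmetric local rule yields a symmetric algorithm is Fomin's principle, applied to random rules in \cite{pei14,pei17,af21}.
Here one substitution produces the symmetric rule, and a product formula replaces the induction over lattice paths in \cite{pei17}.
Theorem \ref{t:lln} is deduced from a Burke property as in \cite{bcs06,pei17}, but our proof of that property evaluates no sum.

Sections \ref{s:sym}, \ref{s:polymer} and \ref{s:moves} prove Theorems \ref{t:sym}, \ref{t:lln} and \ref{t:push} in turn.
From \cite{mp17,pei17} we take only definitions.

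\subsection{Notations}
\begin{itemize}
  \item $\pint=\{0,1,\dots\}$, $0\le q<1$ and $0^0=1$.
  \item $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$, $(n)_q=(q;q)_n$ and $\binom nk_q=\frac{(n)_q}{(k)_q(n-k)_q}$.
  \item A fraction is $0$ if its denominator contains some $(n)_q$ with $n<0$. A factor $(n)_q$ with $n=\infty$ is omitted.
  \item Partitions are padded with infinitely many zeros, $|\lambda|=\sum_{k\ge1}\lambda_k$, and $\lambda_0=\infty$.
  \item $\kappa\prec\mu$ means $\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\cdots$.
  \item A Young diagram $\Lambda$ is a set of cells $(i,j)$ with $i,j\ge1$. Its row lengths are $\Lambda_i$ and its column lengths are $\Lambda'_j$.
  \item The \emph{border} $\partial\Lambda$ consists of the points $(i,j)\in\pint^2$ that lie in $\Lambda$ or on an axis and satisfy $(i+1,j+1)\notin\Lambda$. It is a lattice path with one point on each diagonal.
\end{itemize}

\section{The toggle description and the symmetry property}\label{s:sym}

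\subsection{$q$-deformations}

For $0<\alpha<1$, the distribution $\qGeom(\alpha)$ gives mass $(\alpha;q)_\infty\,\alpha^n/(n)_q$ to $n\in\pint$.
Differentiating Euler's series $\sum_n\alpha^n/(n)_q=E_q(\alpha)$ shows that its mean is $\gamma(\alpha)$.

The $q$-Vandermonde identity \cite[Section 1.5]{gr04} states that for $m_1,m_2,m_3\in\pint$,
\begin{align}
  \sum_s q^{(m_1-s)(m_3-s)}\binom{m_1}{s}_q\binom{m_2}{m_3-s}_q=\binom{m_1+m_2}{m_3}_q. \label{eq:vdm}
\end{align}
When $m_3\le m_1+m_2$, the summands divided by their sum form the distribution $\qHyp(m_1,m_2,m_3)$ of $s$.
The case $m_2=\infty$ is obtained as a limit.

We use \eqref{eq:vdm} in the following form.
Fix partitions $\mu,\nu$ and an index $k\ge1$.
For integers $x,z$ and $y\in\mathbb Z\cup\{\infty\}$, write $\bar z=\mu_k+\nu_k-z$ and set
\begin{align*}
  g_k(x,y;z)&=\frac{q^{(\mu_k-z)(\nu_k-z)}}{(\mu_k-z)_q(\nu_k-z)_q}\cdot\frac{1}{(z-x)_q\,(y-\bar z)_q},\\
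  h_k(x,y)&=\frac{(y-x)_q}{(\mu_k-x)_q(\nu_k-x)_q(y-\mu_k)_q(y-\nu_k)_q}.
\end{align*}
Both are symmetric in $\mu$ and $\nu$, and
\begin{align}
  g_k(x,y;z)\ne0\quad\Longrightarrow\quad x\le z\le\mu_k,\nu_k\le\bar z\le y. \label{eq:supp}
\end{align}
Taking $(m_1,m_2,m_3,s)=(\mu_k-x,\,y-\mu_k,\,\nu_k-x,\,z-x)$ in \eqref{eq:vdm} and dividing by $(m_1)_q(m_2)_q$ gives
\begin{align}
  \sum_z g_k(x,y;z)=h_k(x,y). \label{eq:gh}
\end{align}
If $\mu_k$ or $\nu_k$ lies outside $[x,y]$, both sides of \eqref{eq:gh} vanish.
Otherwise $g_k/h_k$ is a probability distribution in $z$, under which $z-x\sim\qHyp(\mu_k-x,y-\mu_k,\nu_k-x)$.

\subsection{A review of the $q$RSK algorithm}

We identify a tableau with its chain of interlacing shapes.
Let $\lambda(i,j)$ be the shape occupied by the letters at most $j$ after $i$ rows of the matrix have been inserted.

\begin{dfn}[{\cite[Section 1.2]{mp17}}]\label{d:qrsk}
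  Let $A=(w_{ij})$ be an $n\times m$ matrix over $\pint$, and put $\lambda(i,0)=\lambda(0,j)=\emptyset$.
  Going through the cells row by row, construct $\lambda=\lambda(i,j)$ from
  \[ \kappa=\lambda(i-1,j-1),\qquad \mu=\lambda(i,j-1),\qquad \nu=\lambda(i-1,j),\qquad w=w_{ij} \]
  as follows.
  Independently for each $k\ge1$, and using fresh randomness, split $\mu_k-\kappa_k$ as $\xi_k+l_k$, where for $0\le\xi\le c$,
  \begin{align}
    \prob(\xi_k=\xi)=q^{a\xi}\,\frac{(q^{b-a};q^{-1})_\xi\,(q^a;q^{-1})_{c-\xi}}{(q^b;q^{-1})_c}\binom c\xi_{q^{-1}}, \label{eq:mp}
  \end{align}
  with $a=\nu_k-\kappa_k$, $b=\kappa_{k-1}-\kappa_k$ and $c=\mu_k-\kappa_k$.
  Then put $l_0=w$ and $\lambda_k=\nu_k+\xi_k+l_{k-1}$.
  The output is $P=(\lambda(n,j))_{j\le m}$ and $Q=(\lambda(i,m))_{i\le n}$.
\end{dfn}

Here $q^\infty=0$, and at $q=0$ formula \eqref{eq:mp} is read as a limit.
A step requires $\kappa\prec\mu,\nu$, which the next lemma supplies inductively.
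It follows that $\lambda(i,j)$ has at most $i\wedge j$ parts.
In particular the splittings with $k\ge j$, which are not listed in \cite{mp17}, are trivial.

\subsection{The toggle description of the $q$RSK}

\begin{lem}\label{l:toggle}
  Let $\kappa\prec\mu,\nu$ and $w\in\pint$.
  The variables $z_k=\mu_k-\xi_k$ are independent, with
  \begin{align}
    \prob(z_k=z)=\frac{g_k(\kappa_k,\kappa_{k-1};z)}{h_k(\kappa_k,\kappa_{k-1})}, \label{eq:z}
  \end{align}
  and $\lambda$ is given by \eqref{eq:toggle} with $\bar z_k=\mu_k+\nu_k-z_k$.
  Moreover $\lambda$ is a partition, $\mu,\nu\prec\lambda$, and $|\lambda|+|\kappa|=|\mu|+|\nu|+w$.
\end{lem}

\begin{proof}
  By the definitions, $(q^n;q^{-1})_s=(n)_q/(n-s)_q$ and $\binom c\xi_{q^{-1}}=q^{-\xi(c-\xi)}\binom c\xi_q$.
  So \eqref{eq:mp} equals
  \[
    \frac{q^{\xi(a-c+\xi)}}{(\xi)_q\,(a-c+\xi)_q\,(c-\xi)_q\,(b-a-\xi)_q}\cdot\frac{(a)_q(c)_q(b-a)_q(b-c)_q}{(b)_q}.
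  \]
  At $\xi=\mu_k-z$ the four arguments in the first denominator are $\mu_k-z$, $\nu_k-z$, $z-\kappa_k$ and $\kappa_{k-1}-\bar z$.
  The second fraction is $1/h_k(\kappa_k,\kappa_{k-1})$.
  This proves \eqref{eq:z}.

  Since $\nu_k+\xi_k=\bar z_k$ and $l_k=z_k-\kappa_k$, the update $\lambda_k=\nu_k+\xi_k+l_{k-1}$ is \eqref{eq:toggle}.
  Summing it over $k$ gives the relation between the sizes.
  We may also write it as
  \begin{align}
    \lambda_1-\bar z_1=w,\qquad \lambda_{k+1}-\bar z_{k+1}=z_k-\kappa_k,\qquad z_k-\lambda_{k+1}=\kappa_k-\bar z_{k+1}. \label{eq:gaps}
  \end{align}
  The right-hand sides are nonnegative by \eqref{eq:supp}, so $\lambda_{k+1}\le z_k\le\mu_k,\nu_k\le\bar z_k\le\lambda_k$.
\end{proof}

Write $K(\lambda\mid\kappa,\mu,\nu,w)$ for the probability that a step produces $\lambda$.
We set it to $0$ unless $\kappa\prec\mu,\nu$.

\subsection{The symmetry property for the $q$RSK}

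\begin{proof}[Proof of Theorem \ref{t:sym}]
  The probability that the algorithm produces a given labelling $(\lambda(i,j))$ of the grid is
  \begin{align}
    \prod_{(i,j)}K\big(\lambda(i,j)\mid\lambda(i-1,j-1),\lambda(i,j-1),\lambda(i-1,j),w_{ij}\big). \label{eq:growth}
  \end{align}
  Neither \eqref{eq:toggle} nor \eqref{eq:z} changes when $\mu$ and $\nu$ are exchanged, so $K$ is symmetric in $\mu$ and $\nu$.
  Hence \eqref{eq:growth} is unchanged when the matrix and the labelling are both transposed.
  Transposing a labelling exchanges $P$ and $Q$.
  Summing over all labellings with output $(P,Q)$ proves the theorem.
\end{proof}

\section{$q$-polymer}\label{s:polymer}

\subsection{From the $q$RSK to the $q$-polymer}

The partition function of the $q$-polymer is $Z(i,j)=\lambda_1(i,j)$.
At a cell $(i,j)$ put
\[ U=Z(i,j-1)-Z(i-1,j-1),\qquad V=Z(i-1,j)-Z(i-1,j-1),\qquad X=z_1-\kappa_1. \]
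The case $k=1$ of Lemma \ref{l:toggle} says that
\begin{align}
  \prob(X=x\mid U,V)=\frac{q^{(U-x)(V-x)}\,(U)_q(V)_q}{(U-x)_q(V-x)_q(x)_q}, \label{eq:X}
\end{align}
and that the new increments $U'=Z(i,j)-Z(i-1,j)$ and $V'=Z(i,j)-Z(i,j-1)$ are
\begin{align}
  U'=U-X+w_{ij},\qquad V'=V-X+w_{ij}. \label{eq:UV}
\end{align}

The \emph{stationary} $q$-polymer follows \eqref{eq:X} and \eqref{eq:UV} for $i,j\ge1$, with random values on the axes.
Namely $Z(0,0)=0$, and the variables
\[ Z(i,0)-Z(i-1,0)\sim\qGeom(\alpha),\quad Z(0,j)-Z(0,j-1)\sim\qGeom(\beta),\quad w_{ij}\sim\qGeom(\alpha\beta) \]
are independent.

\subsection{$q$-Burke property}

\begin{prp}[{\cite[Proposition 2]{pei17}}]\label{p:burke}
  If $U,V,w$ are independent and $q$-geometric with parameters $\alpha,\beta,\alpha\beta$, then $(U',V',X)$ has the same law as $(U,V,w)$.
\end{prp}

\begin{proof}
  By \eqref{eq:X}, for $u,v,x\in\pint$,
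  \[
    \prob(U-X=u,\ V-X=v,\ X=x)=(\alpha;q)_\infty(\beta;q)_\infty\,\frac{q^{uv}\alpha^u\beta^v}{(u)_q(v)_q}\cdot\frac{(\alpha\beta)^x}{(x)_q}.
  \]
  So $X$ is $\qGeom(\alpha\beta)$ and is independent of $(U-X,V-X)$.
  Exchanging the last two entries of $(U-X,V-X,X,w)$ therefore preserves its law.
  By \eqref{eq:UV}, this exchange turns $(U,V,w)$ into $(U',V',X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lln}]
  We claim that the increments of $Z$ along any border $\partial\Lambda$ are independent, with law $\qGeom(\alpha)$ in the first coordinate direction and $\qGeom(\beta)$ in the second.
  For $\Lambda=\emptyset$ this is the boundary condition.
  Adding a cell replaces one pair $(U,V)$ by $(U',V')$ using fresh randomness, so the claim follows from Proposition \ref{p:burke} by induction.

  Take $\Lambda$ to be the $\ell\times j$ rectangle.
  Then $Z(\ell,j)-Z(\ell,0)$ is a sum of $j$ independent $\qGeom(\beta)$ variables, while $Z(\ell,0)$ is a sum of $\ell$ independent $\qGeom(\alpha)$ variables.
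  This gives the mean.
  The summands have exponential tails, so $Z_N=Z(\lfloor Nx\rfloor,\lfloor Ny\rfloor)$ satisfies $\expe(Z_N-\expe Z_N)^4=O(N^2)$.
  Thus $\prob(|Z_N-\expe Z_N|>\epsilon N)=O(N^{-2})$ for each $\epsilon>0$, and the Borel--Cantelli lemma gives the limit.
\end{proof}

\section{$q$-local moves}\label{s:moves}

We first recall the map $T_\Lambda$ from \cite[Section 4]{pei17}.
For a cell $(i,j)$, the operator $\rho_{ij}$ sweeps up the diagonal of $(i,j)$.
For $k=1,\dots,i\wedge j$ in this order, it acts on the $2\times2$ block with lower right corner $(i-k+1,j-k+1)$ by
\[
  \begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}a'&b\\c&b+c+d-a-a'\end{pmatrix},\qquad a'\sim\qHyp(c-a,e,b-a).
\]
Here $e=\infty$ for $k=1$, and for $k>1$ it is the value that $d-c$ had before the sweep began.\footnote{In \cite{pei17}, $e$ is kept as a label on the edge between $c$ and $d$, initially $\infty$. For $k=1$ this label has not yet been overwritten. For $k>1$ it was last written at the end of $\rho_{i,j-1}$, and neither end of the edge changes between that moment and the start of $\rho_{ij}$.}
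The last block sticks out of the quadrant.
Its missing entries count as $0$, and the move is $d\mapsto b+c+d$.

To obtain $T_\Lambda$, build $\Lambda$ one cell at a time through Young diagrams, applying $\rho_{ij}$ when $(i,j)$ is added.

\begin{lem}\label{l:moves}
  Let $\Theta$ and $\Lambda=\Theta\sqcup\{(i,j)\}$ be Young diagrams.
  Suppose that an array equals $t'\in D_\Theta$ on $\Theta$ and has entry $w\in\pint$ at $(i,j)$.
  Put $\kappa=t'[i-1,j-1]$, $\mu=t'[i,j-1]$ and $\nu=t'[i-1,j]$.
  Then $\rho_{ij}$ produces an array $t\in D_\Lambda$ that agrees with $t'$ off the diagonal of $(i,j)$, and $\lambda=t[i,j]$ has law $K(\,\cdot\mid\kappa,\mu,\nu,w)$.
\end{lem}

\begin{proof}
  The inequalities of $D_\Theta$ that involve this diagonal say that $\kappa\prec\mu,\nu$.
  Those of $D_\Lambda$ say that $\mu,\nu\prec\lambda$.
  By Lemma \ref{l:toggle} it remains to identify the sweep with a step of $q$RSK.

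  The $k$th move sees $a=\kappa_k$, $b=\nu_k$, $c=\mu_k$ and $e=\kappa_{k-1}-\mu_k$.
  Hence its $a'$ can be taken to be $l_k=z_k-\kappa_k$, with $z_k$ as in \eqref{eq:z}.
  Its entry $d$ is $l_{k-1}$, left there by the previous move, or $l_0=w$ when $k=1$.
  So it writes $\mu_k+\nu_k-z_k+l_{k-1}=\bar z_k+l_{k-1}$, as in \eqref{eq:toggle}.
  For $k\ge i\wedge j$ we have $\kappa_k=\mu_k\wedge\nu_k=0$, which forces $z_k=l_k=0$.
  This accounts for the last move and for the vanishing of all later parts.
\end{proof}

It follows that the diagonals created by the successive $\rho_{ij}$ have the joint law \eqref{eq:growth}, with the product taken over $\Lambda$.
So the law of $T_\Lambda A$ does not depend on the order in which the cells are added, and we may realise $t=T_\Lambda A$ as
\begin{align}
  t[i,j]=\lambda(i,j),\qquad (i,j)\in\partial\Lambda. \label{eq:border}
\end{align}

\subsection{The reflection identity}

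For fixed partitions $\mu,\nu$ put
\[ H^-(\kappa)=\prod_{k\ge1}h_k(\kappa_k,\kappa_{k-1}),\qquad H^+(\lambda)=\prod_{k\ge1}h_k(\lambda_{k+1},\lambda_k). \]
All but finitely many factors equal $1$.

\begin{lem}\label{l:reflect}
  For every partition $\lambda$,
  \[ \sum_{\kappa\prec\mu,\nu}\ \sum_{w\ge0}\frac{H^-(\kappa)}{(w)_q}\,K(\lambda\mid\kappa,\mu,\nu,w)=H^+(\lambda). \]
\end{lem}

\begin{proof}
  The factor $H^-(\kappa)$ cancels the denominators in \eqref{eq:z}.
  So the left-hand side is the sum of
  \begin{align}
    \frac1{(w)_q}\prod_{k\ge1}g_k(\kappa_k,\kappa_{k-1};z_k) \label{eq:before}
  \end{align}
  over the triples $(\kappa,w,z)$ that satisfy \eqref{eq:toggle}.
  Each finitely supported integer sequence $z$ determines exactly one integer solution $(\kappa,w)$ of \eqref{eq:toggle}.
  By \eqref{eq:supp}, the term \eqref{eq:before} vanishes unless $w\ge0$ and $\kappa$ is a partition with $\kappa\prec\mu,\nu$.
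  We may therefore sum freely over $z$.

  By \eqref{eq:gaps}, the reflection only rearranges the distances:
  \[
    \frac1{(w)_q}\prod_{k\ge1}\frac1{(z_k-\kappa_k)_q\,(\kappa_k-\bar z_{k+1})_q}
    =\prod_{k\ge1}\frac1{(\lambda_k-\bar z_k)_q\,(z_k-\lambda_{k+1})_q}.
  \]
  The remaining factors of the $g_k$ depend on $\mu,\nu,z$ alone.
  Hence \eqref{eq:before} equals
  \begin{align}
    \prod_{k\ge1}g_k(\lambda_{k+1},\lambda_k;z_k). \label{eq:after}
  \end{align}
  Each $z_k$ now occurs in a single factor, and by \eqref{eq:gh} the sum of \eqref{eq:after} over $z$ is $H^+(\lambda)$.
\end{proof}

\begin{rmk}
  The equality of \eqref{eq:before} and \eqref{eq:after} also gives the reverse step explicitly.
  Given $\lambda\succ\mu,\nu$, draw the $z_k$ independently with laws $g_k(\lambda_{k+1},\lambda_k;\cdot)/h_k(\lambda_{k+1},\lambda_k)$, and solve \eqref{eq:toggle} for $(\kappa,w)$.
  The forward and reverse steps form a probabilistic bijection in the sense of \cite{bup17,af21}.
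\end{rmk}

\subsection{The push-forward measure of the $q$-local moves}

\begin{proof}[Proof of Theorem \ref{t:push}]
  Lemma \ref{l:moves} shows that $t=T_\Lambda A$ lies in $D_\Lambda$.
  By the size relation in Lemma \ref{l:toggle} and induction, $|\lambda(i,j)|=\sum_{i'\le i,\,j'\le j}w_{i'j'}$.
  The points used to define $r_j$ and $\hat r_i$ lie on $\partial\Lambda$, so by \eqref{eq:border} these numbers are the column and row sums of $A$.
  Thus $\prod(\hat\alpha_i\alpha_j)^{w_{ij}}=\prod_j\alpha_j^{r_j}\prod_i\hat\alpha_i^{\hat r_i}$ whenever $A$ can be sent to $t$.
  It remains to show that
  \[ W_\Lambda(t):=\sum_{A\in\pint^\Lambda}\prob(T_\Lambda A=t\mid A)\prod_{(i,j)\in\Lambda}\frac1{(w_{ij})_q} \]
  equals $M_\Lambda(t)$ for $t\in D_\Lambda$.
  Both are $1$ when $\Lambda$ is empty.

  Let $\Lambda=\Theta\sqcup\{(i,j)\}$ and assume that $W_\Theta=M_\Theta$.
  Put $\lambda=t[i,j]$, $\mu=t[i,j-1]$ and $\nu=t[i-1,j]$.
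  The arrays $t'\in D_\Theta$ that agree with $t$ off the diagonal of $(i,j)$ are indexed by the partitions $\kappa=t'[i-1,j-1]$ with $\kappa\prec\mu,\nu$.

  In \eqref{eq:M}, collect the factors that involve a position on this diagonal, padding zeros included.
  Those in the numerator compare consecutive entries of the diagonal.
  Those in the denominator compare its entries with their neighbours in $\mu$ and $\nu$.
  For $t$ and for $t'$ they multiply respectively to
  \begin{align*}
    \prod_{k\ge1}\frac{(\lambda_k-\lambda_{k+1})_q}{(\lambda_k-\mu_k)_q(\lambda_k-\nu_k)_q(\mu_k-\lambda_{k+1})_q(\nu_k-\lambda_{k+1})_q}&=H^+(\lambda),\\
    \prod_{k\ge1}\frac{(\kappa_k-\kappa_{k+1})_q}{(\kappa_k-\mu_{k+1})_q(\kappa_k-\nu_{k+1})_q(\mu_k-\kappa_k)_q(\nu_k-\kappa_k)_q}&=H^-(\kappa).
  \end{align*}
  The other factors are the same for $t$ and for every $t'$.
  Calling their product $C$, we have $M_\Lambda(t)=CH^+(\lambda)$ and $M_\Theta(t')=CH^-(\kappa)$.
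  By Lemmas \ref{l:moves} and \ref{l:reflect},
  \[ W_\Lambda(t)=\sum_{\kappa,w}\frac{CH^-(\kappa)}{(w)_q}\,K(\lambda\mid\kappa,\mu,\nu,w)=CH^+(\lambda)=M_\Lambda(t).\qedhere \]
\end{proof}

\subsection{Joint distribution of the $q$-polymer}

By \eqref{eq:border}, the entry of $T_\Lambda A$ at a cell of the border is the partition function at that cell.
Theorem \ref{t:push} therefore yields the multipoint formulas of \cite{pei17}.

\begin{cly}
  Take the weights of Theorem \ref{t:push}, and let $p_1,\dots,p_N\in\Lambda\cap\partial\Lambda$.
  Then $\prob(Z(p_1)=x_1,\dots,Z(p_N)=x_N)$ is the sum of the right-hand side of \eqref{eq:push} over all $t\in D_\Lambda$ with $t_{p_1}=x_1,\dots,t_{p_N}=x_N$.
\end{cly}

The outer corners of a staircase give the law of the $q$-polymer at a fixed time.
When $\Lambda$ is a rectangle, \eqref{eq:border} identifies $T_\Lambda A$ with $(P,Q)$, so \eqref{eq:push} is the joint law of the two output tableaux.

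\begin{thebibliography}{99}

\bibitem{af21} F. Aigner and G. Frieden, $q$RS$t$: A probabilistic Robinson--Schensted correspondence for Macdonald polynomials (extended abstract), arXiv:2104.13846.

\bibitem{bcs06} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, \emph{Electron. J. Probab.} 11 (2006), 1094--1132.

\bibitem{bp16} A. Borodin and L. Petrov, Nearest neighbor Markov dynamics on Macdonald processes, \emph{Adv. Math.} 300 (2016), 71--155.

\bibitem{bup17} A. Bufetov and L. Petrov, Yang--Baxter field for spin Hall--Littlewood symmetric functions, arXiv:1712.04584.

\bibitem{fomin95} S. Fomin, Schur operators and Knuth correspondences, \emph{J. Combin. Theory Ser. A} 72 (1995), 277--292.

\bibitem{gr04} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

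\bibitem{hopkins14} S. Hopkins, RSK via local transformations, notes, 2014.

\bibitem{knuth70} D. E. Knuth, Permutations, matrices, and generalized Young tableaux, \emph{Pacific J. Math.} 34 (1970), 709--727.

\bibitem{mp17} K. Matveev and L. Petrov, $q$-randomized Robinson--Schensted--Knuth correspondences and random polymers, \emph{Ann. Inst. Henri Poincar\'e D} 4 (2017), 1--123; arXiv:1504.00666.

\bibitem{nz17} V.-L. Nguyen and N. Zygouras, Variants of geometric RSK, geometric PNG, and the multipoint distribution of the log-gamma polymer, \emph{Int. Math. Res. Not.} (2017), 4732--4795.

\bibitem{op13} N. O'Connell and Y. Pei, A $q$-weighted version of the Robinson--Schensted algorithm, \emph{Electron. J. Probab.} 18 (2013), no. 95.

\bibitem{osz14} N. O'Connell, T. Sepp\"al\"ainen and N. Zygouras, Geometric RSK correspondence, Whittaker functions and symmetrized random polymers, \emph{Invent. Math.} 197 (2014), 361--416.

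\bibitem{pak01} I. Pak, Hook length formula and geometric combinatorics, \emph{S\'em. Lothar. Combin.} 46 (2001), B46f.

\bibitem{pei14} Y. Pei, A symmetry property for $q$-weighted Robinson--Schensted and other branching insertion algorithms, \emph{J. Algebraic Combin.} 40 (2014), 743--770.

\bibitem{pei17} Y. Pei, A $q$-Robinson-Schensted-Knuth algorithm and a $q$-polymer, \emph{Electron. J. Combin.} 24(4) (2017), P4.6. Numbering follows arXiv:1610.03692.

\bibitem{petrov26} L. Petrov, From Yang--Baxter to Robinson--Schensted--Knuth, arXiv:2609.18502.

\end{thebibliography}

\end{document}
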